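\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The sharp three point condition]{The sharp three point condition for generalized quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mappings of finite distortion, exponentially integrable distortion, quasidisks, three point condition.}

\begin{abstract}
We prove that the three point condition with control function $\psi$ forces a Jordan domain to be a generalized quasidisk if and only if $\psi(t)=O(t\log^{1/4}(1/t))$. We also find the sharp order of the dilatation in Ahlfors' theorem, which is the fourth power of the three point constant.
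\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a bounded Jordan domain. Two points $x,y\in\partial\Omega$ divide the boundary into two arcs, and we write $D(x,y)$ for the smaller of their diameters. By a classical theorem of Ahlfors \cite{A}, a conformal map $f:\D\to\Omega$ has a quasiconformal extension to the sphere exactly when
\begin{equation}\label{ahlfors}
D(x,y)\leq L|x-y|\qquad\text{for all }x,y\in\partial\Omega,
\end{equation}
with some constant $L$.

Guo, Koskela and Takkinen \cite{GKT} began the study of the corresponding question for mappings of finite distortion. The domain $\Omega$ is called a \emph{generalized quasidisk} if $\Omega=F(\D)$ for a homeomorphism $F:\C\to\C$ of finite distortion which is conformal in $\D$ and satisfies
\begin{equation}\label{exp}
e^{pK_F}\in L^1_{\mathrm{loc}}(\C)\qquad\text{for some }p>0.
\end{equation}
Following Guo \cite{G}, we say that $\Omega$ satisfies the \emph{three point condition with control function} $\psi$ if, for some constant $C_\Omega$,
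\begin{equation}\label{three}
D(x,y)\leq\psi(C_\Omega|x-y|)\qquad\text{for all }x,y\in\partial\Omega.
\end{equation}
It has been an open problem to decide which control functions guarantee that $\Omega$ is a generalized quasidisk; see the survey \cite{GX} and \cite{HHPS}. The best sufficient condition so far has been
\[
\psi(t)=t\Big(\log\log\frac1t\Big)^{s}\quad\text{for small }t,\qquad s<\frac12,
\]
see \cite{G} and \cite[Theorem 3.3]{GX}. In the other direction, Hirviniemi, Hitruhin, Prause and Saksman \cite{HHPS} improved on the earlier cusp examples and showed that $t\log^s(1/t)$ is not sufficient when $s>\frac12$. We close this gap. The answer lies strictly between the two bounds.

\begin{theorem}\label{main}
Let $\psi:[0,\infty)\to[0,\infty)$ be increasing, with $\psi(t)\geq t$. Every Jordan domain satisfying \eqref{three} is a generalized quasidisk if and only if
\begin{equation}\label{quarter}
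\psi(t)=O\Big(t\log^{1/4}\frac1t\Big)\qquad\text{as }t\to0.
\end{equation}
If \eqref{quarter} holds, then every conformal map of $\D$ onto such a domain extends to a homeomorphism of the plane satisfying \eqref{exp}. If \eqref{quarter} fails, then some such domain is not the image of $\D$ under any homeomorphism of the plane that satisfies \eqref{exp} and is quasiconformal in $\D$.
\end{theorem}

The proof also settles the quantitative form of Ahlfors' theorem. The classical argument passes through the quasisymmetry constant of the welding homeomorphism, and the dilatation it gives is exponential in a power of $L$. The true order is polynomial.

\begin{theorem}\label{quant}
There are absolute constants $c,C>0$ with the following properties. If $\Omega$ satisfies \eqref{ahlfors}, then every conformal map $f:\D\to\Omega$ has a $CL^4$-quasiconformal extension to the sphere. For every $L\geq1$ there is a domain satisfying \eqref{ahlfors} for which each such extension has maximal dilatation at least $cL^4$.
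\end{theorem}

A domain is a $K$-quasidisk precisely when its Riemann map has a $K^2$-quasiconformal extension, see \cite{Sm}. Hence \eqref{ahlfors} implies that $\Omega$ is a $CL^2$-quasidisk, and the exponent $2$ is the best possible.

Our starting point is Hitruhin's proof \cite{H} of the pointwise rotation bound for the class \eqref{exp}. If two curves wind $N$ times around a point within a fixed annulus, then each ray contains about $N$ disjoint segments joining them, so the connecting paths have modulus at least of order $N^2$. Hitruhin compares this count with the weighted modulus in the preimage, which he bounds with a test function built on dyadic discs and Young's inequality. We apply the count twice to a single curve, obtained from a fixed one by the twist
\begin{equation}\label{twist}
T_N(z)=\begin{cases} ze^{2\pi iN|z|}&\text{if }2\leq|z|\leq3,\\ z&\text{otherwise,}\end{cases}
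\end{equation}
where $N$ is an integer. One spiral channel lies inside the domain and another outside. Their sides interlace along the boundary, and therefore the two factors $N^2$ multiply. This is the origin of the exponents $4$ and $\frac14$.

For the positive results we show that weighted length and area comparisons of this kind are the only obstruction to an extension. This step, Lemma \ref{extension}, replaces the Beurling--Ahlfors extension. It is a version of Teichm\"uller's extremal argument with a variable bound for the dilatation. Such extremal problems are classical, see for example Reich \cite{R}, and the underlying duality is that of Kerckhoff's formula \cite{K}. We then build the required test function by pairing Whitney discs on the two sides of the curve, an idea that goes back to Jones \cite{J}.

\section{Definitions and prerequisites}

We write $\T=\partial\D$ and let $d$ be the hyperbolic distance in $\D$, with density $2/(1-|z|^2)$. For $a,b\in\T$, the hyperbolic geodesic joining them is $\langle a,b\rangle$. The letters $c$ and $C$ denote positive absolute constants whose values may change. Any other dependence is shown by a subscript.

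A sense-preserving homeomorphism $F\in W^{1,1}_{\mathrm{loc}}$ has \emph{finite distortion} if $|DF|^2\leq KJ_F$ almost everywhere, for some measurable function $1\leq K<\infty$. The least such function is $K_F$. Suppose that a homeomorphism is locally quasiconformal off $\T$ and that $K_F$ is locally integrable across $\T$. Then $|DF|\leq(K_FJ_F)^{1/2}$ is locally integrable as well, and so $F$ has finite distortion across $\T$.

A Borel function $\rho\geq0$ is \emph{admissible} for a path family $\Gamma$ if $\int_\gamma\rho\,ds\geq1$ for all locally rectifiable $\gamma\in\Gamma$. The modulus $M(\Gamma)$ is the infimum of $\int\rho^2\,dA$ over the admissible functions. Let $\Gamma$ consist of the paths joining the two complementary components of a round annulus. If $F$ is quasiconformal or satisfies \eqref{exp}, then
\begin{equation}\label{KO}
M(F(\Gamma))\leq\int K_F\,\rho^2\,dA
\end{equation}
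for every $\rho$ admissible for $\Gamma$, by Koskela and Onninen \cite[Corollary 4.2]{KO}.

By a \emph{weight} we mean a continuous function $w$ on $\D$ such that
\[
1\leq w(z)\leq C_w\log\frac{e}{1-|z|}.
\]
Let $\mathcal H(w)$ be the class of self-homeomorphisms $H$ of $\overline\D$ which are locally quasiconformal in $\D$ and satisfy $K_H\leq w$ almost everywhere. We use four standard facts.

\smallskip
\noindent\textbf{Compactness.} \emph{Let $H_n\in\mathcal H(t_nw)$, where $t_n\to t\geq1$, and suppose that all $H_n$ take the same values at three given points of $\T$. Then a subsequence converges uniformly to a member of $\mathcal H(tw)$.}

Indeed, reflection in $\T$ gives normalized homeomorphisms of the sphere for which the spherical integrals of $e^{pK}$ are uniformly bounded, for some $p>0$. By David's compactness theorem a subsequence converges uniformly to a homeomorphism; see \cite{D}, \cite{T} or \cite[Chapter 20]{AIM}. The bound for the distortion passes to the limit, because $w$ is continuous and $K$-quasiconformality is preserved on small discs.

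\smallskip
\noindent\textbf{Beurling's estimate} \cite[Chapter III]{GM}. Let $\omega(z,X)$ be the harmonic measure of $X\subset\partial\Omega$ in that component of $\widehat\C\setminus\partial\Omega$ which contains $z$. \emph{If a round annulus with radii $r_1<r_2$ separates $z$ from $X$, and $\partial\Omega$ meets both components of its complement, then}
\begin{equation}\label{beurling}
\omega(z,X)\leq C(r_1/r_2)^{1/2}.
\end{equation}
In particular, with $\delta(z)=\dist(z,\partial\Omega)$,
\begin{equation}\label{near}
\dist(z,X)\leq C\,\omega(z,X)^{-2}\,\delta(z).
\end{equation}

For the last two facts let $P'\subset\T$ consist of $n\geq4$ points. Let $\mathcal Q$ be the space of rational quadratic differentials $q(z)\,dz^2$ which are real along $\T$ and whose only poles are simple poles in $P'$. It has real dimension $n-3$, and its members are integrable over $\D$.

\smallskip
\noindent\textbf{The variational formula} \cite{AB}, \cite[Chapter V]{A2}. For $\nu$ in the open unit ball of $L^\infty(\D)$, let $g_\nu$ be the quasiconformal self-map of $\D$ with Beltrami coefficient $\nu$ that fixes three chosen points of $P'$. \emph{The images of the other $n-3$ points depend smoothly on $\nu$, and the derivative of their arguments at $\nu=0$ is}
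\[
S\nu=\Big(\operatorname{Re}\int_\D\nu q_j\,dA\Big)_{j=1}^{n-3},
\]
\emph{where $(q_j)$ is a basis of $\mathcal Q$.} The map $S$ is onto. So if $S\nu=0$, the implicit function theorem gives $\nu_\epsilon=\epsilon\nu+o(\epsilon)$ in $L^\infty$ such that $g_{\nu_\epsilon}$ fixes every point of $P'$.

\smallskip
\noindent\textbf{Trajectories} \cite{St}. Let $q\in\mathcal Q\setminus\{0\}$, and write $|\alpha|_q=\int_\alpha|q|^{1/2}\,ds$. The vertical trajectories in $\D$ are the maximal arcs along which $q\,dz^2<0$. \emph{All but finitely many of them are crosscuts with two distinct endpoints in $\T\setminus P'$. If $\alpha$ is one of these, and $\beta$ is any crosscut joining the same components of $\T\setminus P'$, then}
\begin{equation}\label{shortest}
|\alpha|_q\leq|\beta|_q.
\end{equation}
To obtain \eqref{shortest} from its usual form, reflect in $\T$. Then $\alpha$ becomes a closed trajectory, and a closed trajectory is shortest in its free homotopy class in $\widehat\C\setminus P'$ \cite[\S17]{St}. With $d\alpha$ denoting the transverse measure, Fubini's theorem in the natural coordinates of $q$ gives, for Borel functions $\phi\geq0$,
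\begin{equation}\label{fubini}
\int\Big(\int_\alpha\phi\,ds\Big)d\alpha=\int_\D\phi\,|q|^{1/2}\,dA.
\end{equation}

\section{Proofs}

The positive halves of Theorems \ref{main} and \ref{quant} are the two endpoint cases of the following normalized statement.

\begin{theorem}\label{normalized}
Let $0\leq s\leq\frac14$ and $L\geq1$, and put
\[
\Lambda(t)=L\log^s\Big(e+\frac1t\Big),\qquad \Psi(t)=t\Lambda(t).
\]
Suppose that $\diam\Omega=1$ and that $D(x,y)\leq\Psi(|x-y|)$ for all distinct $x,y\in\partial\Omega$. Let $f:\D\to\Omega$ be conformal and let $\delta_0=\delta(f(0))$. Then $f$ extends to a homeomorphism $F$ of the sphere which is locally quasiconformal off $\T$ and satisfies
\[
K_F(z)\leq C\,\Lambda\big(\delta_0(1-|z|^{-1})^2\big)^4\qquad\text{for almost every }|z|>1.
\]
\end{theorem}

We will use the following properties of $\Psi$:
\begin{equation}\label{regular}
\Psi(t)\geq t,\qquad \Psi(t)/t\ \text{is non-increasing},\qquad \Psi(t)/t^{3/4}\ \text{is increasing}.
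\end{equation}
Our first lemma reduces the construction of a homeomorphism to the construction of a test function.

\begin{lemma}\label{extension}
Let $h:\T\to\T$ be a sense-preserving homeomorphism and let $w$ be a weight. Suppose that for every integrable holomorphic function $q$ on $\D$ there is a Borel function $\rho\geq0$ such that
\begin{equation}\label{area}
\int_\D\frac{\rho^2}{w}\,dA\leq\int_\D|q|\,dA
\end{equation}
and
\begin{equation}\label{length}
\int_\gamma\rho\,ds\geq\big|\langle h(a),h(b)\rangle\big|_q
\end{equation}
for every locally rectifiable path $\gamma$ in $\D$ with distinct endpoints $a,b\in\T$. Then $h$ has an extension in $\mathcal H(w)$.
\end{lemma}

\begin{proof}
Let $P\subset\T$ be a finite set of $n\geq4$ points. It suffices to find a member of $\mathcal H(w)$ that agrees with $h$ on $P$, since we can then let $P$ increase to a dense set and use compactness.

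Some quasiconformal self-map of the disc agrees with $h$ on $P$. By compactness there is thus a smallest $t\geq1$ for which some $H\in\mathcal H(tw)$ agrees with $h$ on $P$. Assume, for a contradiction, that $t>1$. Put $P'=h(P)$ and $G=H^{-1}$, and let $\mu$ be the Beltrami coefficient of $G$. The composition formula for Beltrami coefficients reads
\[
\log K_{g_\nu\circ H}(G(z))=d(\mu(z),\nu(z)).
\]

Fix $0<\eta<\log t$ and let
\[
Z=\{z\in\D:\ d(\mu(z),0)\geq\log(tw(G(z)))-\eta\}.
\]
On $Z$ the distance $d(\mu,0)$ is at least $\log t-\eta>0$. Hence $u=\mu/|\mu|$ is defined there, and
\begin{equation}\label{taylor}
d(\mu,v)=d(\mu,0)-2\operatorname{Re}(v\bar u)+O(|v|^2)\qquad\text{as }v\to0,
\end{equation}
uniformly on $Z$. Let $\mathcal C$ be the non-empty convex cone of those $\nu\in L^\infty(\D)$ for which $\operatorname{Re}(\nu\bar u)\geq\kappa$ almost everywhere on $Z$, with some $\kappa>0$.

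We claim that $S\nu\neq0$ for $\nu\in\mathcal C$. Otherwise we could choose $\nu_\epsilon=\epsilon\nu+o(\epsilon)$ so that $g_{\nu_\epsilon}\circ H$ agrees with $h$ on $P$. For small $\epsilon>0$ we would then have
\[
d(\mu,\nu_\epsilon)\leq\log(t\,w\circ G)-\kappa\epsilon
\]
almost everywhere, by \eqref{taylor} on $Z$ and by the triangle inequality off $Z$. This contradicts the minimality of $t$.

Thus the convex set $S(\mathcal C)\subset\mathbb R^{n-3}$ omits the origin. Separating the two by a hyperplane, we find $q\in\mathcal Q\setminus\{0\}$ with
\[
\operatorname{Re}\int_\D\nu q\,dA\geq0\qquad\text{for all }\nu\in\mathcal C.
\]
The values of $\nu$ off $Z$ are unrestricted, so $q$ vanishes almost everywhere off $Z$. As $q$ is holomorphic, $Z$ has full measure. We may also add to $\nu$ any function $(\phi_1+i\phi_2)u$ with $\phi_1,\phi_2$ bounded and real and $\phi_1\geq0$. It follows that $uq=|q|$ almost everywhere. Since $\eta$ was arbitrary, we have shown that
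\[
K_H=tw\qquad\text{and}\qquad\mu=|\mu|\,\bar q/|q|
\]
almost everywhere. In particular $G$ stretches least in the vertical direction of $q$, where its derivative has length $(J_G/(t\,w\circ G))^{1/2}$.

Let $\rho$ be the function associated with $q$. For almost every vertical trajectory $\alpha$, the map $G$ is locally absolutely continuous on $\alpha$, and $G(\alpha)$ has distinct endpoints $a,b\in\T\setminus P$. Because $H=h$ on $P$, the points $h(a)$ and $h(b)$ lie in the same components of $\T\setminus P'$ as the endpoints $H(a)$ and $H(b)$ of $\alpha$. So \eqref{shortest} and \eqref{length} give
\[
|\alpha|_q\leq\int_{G(\alpha)}\rho\,ds=\int_\alpha(\rho\circ G)\Big(\frac{J_G}{t\,w\circ G}\Big)^{1/2}ds.
\]
We integrate in $\alpha$ using \eqref{fubini}, apply the Cauchy--Schwarz inequality and change variables. By \eqref{area} the result is
\[
\int_\D|q|\,dA\leq\Big(\int_\D\frac{\rho^2}{tw}\,dA\Big)^{1/2}\Big(\int_\D|q|\,dA\Big)^{1/2}\leq t^{-1/2}\int_\D|q|\,dA,
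\]
which is impossible for $t>1$.
\end{proof}

Now let $\Omega$ and $f$ be as in Theorem \ref{normalized}. Put $\Omega^*=\widehat\C\setminus\overline\Omega$ and let $f_*:\D\to\Omega^*$ be anticonformal, with $f_*(0)=\infty$. Both maps extend homeomorphically to $\overline\D$, and $h=f_*^{-1}\circ f$ is a sense-preserving homeomorphism of $\T$. To apply Lemma \ref{extension} to $h$ we must compare the geodesics of $\Omega$ and $\Omega^*$ that have the same endpoints.

\begin{lemma}\label{pairing}
Let $x,y$ divide $\partial\Omega$ into the closed arcs $X_1$ and $X_2$. Suppose that $z^*\in\Omega^*$ satisfies $|z^*-x|\leq2$ and $\omega(z^*,X_j)\geq c_0>0$ for $j=1,2$. Then the hyperbolic geodesic of $\Omega$ from $x$ to $y$ contains a point $z$ with
\[
|z-z^*|\leq C_{c_0}\min\{\Psi(\delta(z)),\Psi(\delta(z^*))\}.
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $c_0$. Denote the geodesic by $\sigma$, and write $r(z)=\dist(z,\{x,y\})$ and $r=r(z^*)$.

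Let $z=z^*$ or $z\in\sigma$. In the second case both arcs have harmonic measure $\frac12$ at $z$. In either case \eqref{near} gives points of $X_1$ and of $X_2$ within distance $C\delta(z)$ of $z$. Every boundary arc joining these two points contains $x$ or $y$. The three point condition and \eqref{regular} therefore yield
\begin{equation}\label{cone}
r(z)\leq C\Psi(\delta(z))\qquad\text{for }z\in\sigma\cup\{z^*\}.
\end{equation}
It remains to find $z\in\sigma$ with $|z-z^*|\leq4r$ and $r\leq C\Psi(\delta(z))$.

Suppose first that $r\leq|x-y|/2$ and, say, $r=|z^*-x|$. Choose $z\in\sigma$ with $|z-x|=r$. Then $|z-z^*|\leq2r$ and $r(z)=r$, so \eqref{cone} applies.

Suppose next that $r>|x-y|/2$. Now every point with $r(z)\leq r$ satisfies $|z-z^*|\leq4r$. If $r(z)=r$ for some $z\in\sigma$, we are again done by \eqref{cone}. We may thus assume that $r(z)<r$ on all of $\sigma$. Let $\Delta=D(x,y)$. One of the arcs $X_j$ lies in $\overline B(x,\Delta)$, while $\partial\Omega$ contains a point at distance at least $\frac12\geq r/4$ from $x$. If $\Delta<r/4$, we apply \eqref{beurling} to the annulus about $x$ with radii $\Delta$ and $r/4$. In all cases we get
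\[
r\leq C\Delta.
\]

A connected subset of $B(x,\Delta/5)\cup B(y,\Delta/5)$ has diameter less than $\Delta$. So there are points $p_j\in X_j$ with $r(p_j)\geq\Delta/5$. The points $x,p_1,y,p_2$ divide $\partial\Omega$ into four arcs, each of diameter at least $\Delta/5$. Let $z$ be the point where $\sigma$ crosses the geodesic from $p_1$ to $p_2$. A conformal map onto $\D$ sending $z$ to $0$ takes both geodesics to diameters. Hence two opposite arcs among the four each have harmonic measure at least $\frac14$ at $z$, and by \eqref{near} they contain points $x'$ and $y'$ within distance $C\delta(z)$ of $z$. Each boundary arc from $x'$ to $y'$ contains one of the two remaining arcs. Consequently
\[
\Delta/5\leq D(x',y')\leq C\Psi(\delta(z)),
\]
and $z$ is the required point.
\end{proof}

We next discretize. Let $(\zeta_i)$ be a maximal subset of $\{\frac12\leq|\zeta|<1\}$ whose points are at hyperbolic distance at least $1$ from each other. The hyperbolic discs $V_i$ of radius $\frac12$ about these points are disjoint and omit the origin. The discs $U_i$ of radius $3$ cover $\D$, and those of radius $4$ have bounded overlap. All of these discs have Euclidean size comparable to $\ell_i=1-|\zeta_i|$. Put
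\[
z_i=f(\zeta_i),\qquad z_i^*=f_*(\zeta_i),\qquad\delta_i=\delta(z_i),\qquad\delta_i^*=\delta(z_i^*),
\]
where $i$ runs through the positive integers. Koebe's theorems and the Schwarz lemma give the following.
\begin{itemize}
\item[(a)] The discs $B(z_i,c\delta_i)\subset f(V_i)$ are pairwise disjoint, and so are the discs $B(z_i^*,c\delta_i^*)\subset f_*(V_i)$.
\item[(b)] If $z\in f(U_i)$, then $|z-z_i|\leq C\delta(z)$ and $\delta(z)\leq C\delta_i$.
\item[(c)] We have $\delta_i\geq\delta_0\ell_i^2/16$.
\item[(d)] We have $|z_i^*-x|\leq2$ for all $x\in\partial\Omega$.
\end{itemize}
For (d), note that $\Omega^*$ contains $\{|z-x|>1\}$, so that $|f_*^{-1}(z)|\leq1/|z-x|$ there.

Write $i\sim k$ if
\[
|z_i-z_k^*|\leq C_1\min\{\Psi(\delta_i),\Psi(\delta_k^*)\}.
\]
If the absolute constant $C_1$ is large enough, then for all distinct $a,b\in\T$ the following holds:
\begin{equation}\label{cover}
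\text{if $U_k$ meets $\langle h(a),h(b)\rangle$, then $U_i$ meets $\langle a,b\rangle$ for some $i\sim k$.}
\end{equation}
Indeed, by Harnack's inequality and (d), Lemma \ref{pairing} applies to $x=f(a)$, $y=f(b)$ and $z^*=z_k^*$, with an absolute constant $c_0$. Let $z$ be the point it provides and choose $i$ with $z\in f(U_i)$. Since $z$ and $z_k^*$ lie on opposite sides of $\partial\Omega$, we have $\delta(z)\leq|z-z_k^*|$. By (b), $|z_i-z_k^*|\leq C|z-z_k^*|$ and $\Psi(\delta(z))\leq C\Psi(\delta_i)$, and so $i\sim k$.

The fourth power enters through the next estimate.

\begin{lemma}\label{matrix}
Let $a_k\geq0$ and $b_i=\sum_{k:\,i\sim k}a_k$. Then
\[
\sum_i\frac{b_i^2}{\Lambda(\delta_i)^4}\leq C\sum_ka_k^2.
\]
\end{lemma}

\begin{proof}
Split the incidence matrix of the relation $\sim$ into blocks. The block $(m,n)$ consists of the rows with $2^{-m}\leq\delta_i<2^{1-m}$ and the columns with $2^{-n}\leq\delta_k^*<2^{1-n}$. Every related pair in this block satisfies
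\[
\max\{2^{-m},2^{-n}\}\leq|z_i-z_k^*|\leq R:=2C_1\min\{\Psi(2^{-m}),\Psi(2^{-n})\}.
\]
Comparing areas with the help of (a), we see that each row of the block has at most $C(2^nR)^2$ non-zero entries, and each column at most $C(2^mR)^2$. By Schur's test the block has $\ell^2$ operator norm at most $C2^{m+n}R^2$.

Now divide the row $i$ by $\Lambda(\delta_i)^2\geq\frac14 2^{2m}\Psi(2^{-m})^2$. The norm of the block becomes at most
\[
C\,2^{n-m}\min\Big\{1,\frac{\Psi(2^{-n})}{\Psi(2^{-m})}\Big\}^2\leq C\,2^{-|n-m|/2},
\]
where for $n>m$ we used the last property in \eqref{regular}. These bounds are summable in $n-m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normalized}]
We verify the assumptions of Lemma \ref{extension} for the weight
\[
w(\zeta)=C_4\,\Lambda\big(\delta_0(1-|\zeta|)^2\big)^4,
\]
where $C_4\geq1$ will be an absolute constant. This is a weight because $4s\leq1$.

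Let $q$ be holomorphic and integrable in $\D$, and put $a_k=\ell_k\sup_{U_k}|q|^{1/2}$. The mean value inequality and bounded overlap give
\begin{equation}\label{ak}
\sum_ka_k^2\leq C\int_\D|q|\,dA.
\end{equation}
With $b_i$ as in Lemma \ref{matrix}, define
\[
\rho=C_3\sum_i\frac{b_i}{\ell_i}\,\chi_{B_i},\qquad B_i=B(\zeta_i,C_2\ell_i).
\]

Let $\gamma$ join $a$ to $b$ in $\D$. If $U_i$ meets $\langle a,b\rangle$, then $|a-b|\geq c\ell_i$, and one of the points $a,b$ is within distance $C\ell_i$ of $\zeta_i$. So, for $C_2$ large enough, the part of $\gamma$ in $B_i$ has length at least $c\ell_i$. By \eqref{cover},
\[
\big|\langle h(a),h(b)\rangle\big|_q\leq C\sum_{U_k\cap\langle h(a),h(b)\rangle\neq\emptyset}a_k\leq C\sum_{U_i\cap\langle a,b\rangle\neq\emptyset}b_i\leq\int_\gamma\rho\,ds,
\]
once $C_3$ is large enough. This is \eqref{length}.

For \eqref{area} we use the well-known inequality
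\begin{equation}\label{boj}
\int\Big(\sum_i\lambda_i\chi_{B_i}\Big)^2dA\leq C\sum_i\lambda_i^2\ell_i^2,\qquad\lambda_i\geq0,
\end{equation}
see \cite{B}. It follows by duality from the Hardy--Littlewood maximal theorem, since the $V_i$ are disjoint and $\int_{B_i}|\phi|\leq C\int_{V_i}\mathcal M\phi$, where $\mathcal M$ is the maximal operator. For $\zeta\in B_i\cap\D$, property (c) gives $\delta_0(1-|\zeta|)^2\leq C\delta_i$, and then \eqref{regular} gives $w(\zeta)\geq cC_4\Lambda(\delta_i)^4$. Hence by \eqref{boj}, Lemma \ref{matrix} and \eqref{ak},
\[
\int_\D\frac{\rho^2}{w}\,dA\leq\frac{C}{C_4}\sum_i\frac{b_i^2}{\Lambda(\delta_i)^4}\leq\frac{C}{C_4}\int_\D|q|\,dA.
\]
This is \eqref{area} when $C_4$ is large.

Lemma \ref{extension} now provides an extension $H\in\mathcal H(w)$ of $h$. The required map is given by $F=f$ on $\overline\D$ and $F(z)=f_*(H(1/\bar z))$ for $|z|\geq1$.
\end{proof}

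The case $s=0$ is, after scaling, the upper bound in Theorem \ref{quant}. If \eqref{three} and \eqref{quarter} hold, then after scaling $\Omega$ satisfies the assumptions of Theorem \ref{normalized} with $s=\frac14$ and some $L$. Precompose the resulting map with a diffeomorphism of the sphere which is the identity near $\overline\D$ and sends $\infty$ to $F^{-1}(\infty)$. We obtain a homeomorphism of the plane that extends $f$. Its distortion is bounded away from $\T$ and is $O(\log\frac1{|z|-1})$ as $|z|\downarrow1$. It therefore has finite distortion and satisfies \eqref{exp}. This proves the positive half of Theorem \ref{main}.

\medskip
We turn to the examples. Let $N\geq8$, let $T_N$ be the twist \eqref{twist}, and put
\[
\Omega_0=\{\operatorname{Im}z<0\}\cup\D\cup\Big\{re^{i\theta}:\ 0<r<4,\ \frac\pi3<\theta<\frac{2\pi}3\Big\},\qquad\Omega_N=T_N(\Omega_0).
\]
Outside $\overline B(0,4)$ the curve $\partial\Omega_N$ is the real axis. In the annulus $1<|z|<4$ it consists of four arms, which are the images of the radial segments with $\theta=\pi,\frac{2\pi}3,\frac\pi3,0$. Both $T_N$ and $T_N^{-1}$ are $CN$-Lipschitz. We claim that
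\begin{equation}\label{local}
\begin{gathered}
\text{points $x,y\in\partial\Omega_N$ with $|x-y|\leq c/N$ are joined}\\
\text{by a boundary arc of diameter at most $C|x-y|$.}
\end{gathered}
\end{equation}
If $|x|\notin[\frac32,\frac72]$, then in $B(x,\frac12)$ the curve coincides with $\partial\Omega_0$, which is piecewise smooth and has no cusps, so the claim is clear. Otherwise the Lipschitz bound shows, for $c$ small, that $x$ and $y$ lie on the same arm. Between them both $|z|$ and $\arg z$ are monotone, and $\arg z$ changes by at most $2\pi N|x-y|\leq1$. This arc has length at most $C|x-y|$, which proves \eqref{local}.

Consider the four boundary arcs
\begin{align*}
E_1&=T_N\big(\{re^{i\pi}:\tfrac52<r<3\}\big),&E_2&=T_N\big(\{re^{2\pi i/3}:1\leq r\leq\tfrac52\}\big),\\
E_3&=T_N\big(\{re^{2\pi i/3}:\tfrac52<r<3\}\big),&E_4&=T_N\big(\{re^{\pi i/3}:1\leq r\leq\tfrac52\}\big).
\end{align*}
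They occur along $\partial\Omega_N$ in the order $E_1,E_2,E_3,E_4$. Let $\Gamma_{24}$ be the family of paths joining $E_2$ to $E_4$ inside the domain, and let $\Gamma_{13}$ be the family of all paths joining $E_1$ to $E_3$. We estimate their moduli by the count from \cite{H}. Every ray from the origin contains at least $N/4$ disjoint segments of length $1/(6N)$ which belong to $\Gamma_{24}$ and lie in $2<|z|<\frac52$. It contains as many which belong to $\Gamma_{13}$ and lie in $\frac52<|z|<3$. If $\rho$ is admissible for either family, the Cauchy--Schwarz inequality on each segment gives
\[
\int_0^\infty\rho(re^{i\theta})^2\,r\,dr\geq\frac N4\cdot2\cdot6N
\]
for every $\theta$. Therefore
\begin{equation}\label{count}
M(\Gamma_{24})\geq N^2\qquad\text{and}\qquad M(\Gamma_{13})\geq N^2.
\end{equation}

Our domains are modifications of the rectangle $(-2,2)\times(-2,0)$. To \emph{insert $\Omega_N$ at $x_0\in[0,\frac12]$ on the scale $t\leq\frac1{100}$} means to replace the part of the rectangle in $B(x_0,8t)$ by the part of $x_0+t\Omega_N$ in that disc. We keep the notation $E_j$ for the inserted copies of the arcs. The bounds \eqref{count} remain valid.

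Let $\Omega$ be a Jordan domain containing such an insertion. Suppose that $F(\D)=\Omega$, that $F$ is $K_0$-quasiconformal in $\D$, and that $F$ is either a quasiconformal map of the sphere or a homeomorphism of the plane satisfying \eqref{exp}. Put $I_j=F^{-1}(E_j)\subset\T$. Let $\ell$ be the smaller of the lengths of $I_2$ and $I_4$, and let $g$ be the length of the shorter component of $\T\setminus(I_2\cup I_4)$. Then
\[
\frac{N^2}{K_0}\leq M(F^{-1}(\Gamma_{24}))\leq C\log\Big(2+\frac\ell g\Big).
\]
The second inequality is obtained from the admissible function
\[
C\sum_v\frac{\chi_{B(v,2\ell+2g)}(z)}{|z-v|+g},
\]
where $v$ runs over the endpoints of the shorter of $I_2$ and $I_4$. Thus, when $N^2/K_0$ is large,
\[
g\leq r:=\frac\ell2e^{-m},\qquad\text{where }m=\frac{cN^2}{K_0}.
\]
Let $\xi$ be the midpoint of the shorter component. The annulus $A=\{r<|z-\xi|<\ell/2\}$ separates the two components of $\T\setminus(I_2\cup I_4)$. Since the arcs interlace, it separates $I_1$ from $I_3$. We apply \eqref{KO} with $\rho(z)=\chi_A(z)/(m|z-\xi|)$ and use the second bound in \eqref{count}, to get
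\begin{equation}\label{key}
N^2\leq\frac1{m^2}\int_A\frac{K_F(z)}{|z-\xi|^2}\,dA(z).
\end{equation}

To finish the proof of Theorem \ref{quant}, insert one copy of $\Omega_N$ at $0$ on the scale $\frac1{100}$. By \eqref{local} the resulting domain satisfies \eqref{ahlfors} with the constant $CN$. If $F$ is $K$-quasiconformal and is conformal in $\D$, then \eqref{key} gives $N^2\leq2\pi K/m$ with $m=cN^2$, so $K\geq cN^4$. For large $L$ we take $N=\lfloor L/C\rfloor$. For bounded $L$ the disc serves as an example, after decreasing $c$. This proves Theorem \ref{quant}.

Finally, suppose that \eqref{quarter} fails. For each $k\geq1$ we can choose $\epsilon_k>0$ with
\[
\psi(\epsilon_k)\geq32k\,\epsilon_k\log^{1/4}\frac1{\epsilon_k},
\]
and so small that the numbers
\[
N_k=\Big\lceil k\log^{1/4}\frac1{\epsilon_k}\Big\rceil,\qquad t_k=N_k\epsilon_k
\]
satisfy $N_k\geq8$ and $t_k\leq2^{-k}/100$. Then
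\begin{equation}\label{choice}
16t_k\leq\psi(\epsilon_k)\qquad\text{and}\qquad N_k^4\geq k^4\log\frac1{t_k}.
\end{equation}
For every $k$, insert $\Omega_{N_k}$ at $x_k=2^{-k}$ on the scale $t_k$. The discs $B(x_k,8t_k)$ are disjoint and shrink to the origin, so the result is a Jordan domain $\Omega$.

We check \eqref{three}. Suppose first that $x,y\in\partial\Omega$ do not lie in a common disc $B(x_k,8t_k)$. Then any disc $\overline B(x_k,4t_k)$ containing one of them has radius at most $|x-y|$. Each inserted arc has the same diameter as the segment $[x_k-4t_k,x_k+4t_k]$ that it replaces, so comparison with the rectangle gives $D(x,y)\leq C|x-y|$. Suppose next that $x,y\in B(x_k,8t_k)$. If $|x-y|\leq c\epsilon_k$, the same bound follows from \eqref{local}. Otherwise
\[
D(x,y)\leq16t_k\leq\psi(\epsilon_k)\leq\psi(|x-y|/c).
\]
As $\psi(t)\geq t$, condition \eqref{three} holds in all cases.

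Assume now that $\Omega=F(\D)$, where $F$ satisfies \eqref{exp} and is $K_0$-quasiconformal in $\D$. We apply \eqref{key} to the $k$th insertion, with $k$ large. As in \cite{H}, we use Young's inequality $ab\leq a\log(1+a)+e^b-1$, here with $a=|z-\xi|^{-2}$ and $b=pK_F(z)$. It gives
\[
N_k^2\leq\frac1{pm^2}\Big(\int_{B(0,3)}e^{pK_F}\,dA+2\pi m\log(1+r^{-2})\Big).
\]
Since $m=cN_k^2/K_0$ and $\log(1/r)=m+\log(2/\ell)$, we arrive at
\begin{equation}\label{almost}
N_k^4\leq C_F\Big(N_k^2+\log^+\frac1\ell\Big).
\end{equation}

It remains to bound $\ell$ from below. The part of $\Omega_N$ in $B(0,2)$ does not depend on $N$, and its boundary contains fixed segments of $E_2$ and $E_4$. Hence $\omega(x_k,E_j)\geq c$ for $j=2,4$. Join $x_k-i$ to $x_k$ by the vertical segment up to $x_k-4it_k$, followed by the inserted copy of $T_{N_k}([-4i,0])$. On the first part $\delta(z)\geq c|\operatorname{Im}z|$. The second part has length at most $CN_kt_k$, and on it $\delta(z)\geq ct_k/N_k$. So the integral of $1/\delta$ along this path is at most $C(\log(1/t_k)+N_k^2)$. The points $x_k-i$ stay in a compact subset of $\Omega$, and Harnack's inequality gives
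\[
\log\frac1{\omega(F(0),E_j)}\leq C_F\Big(\log\frac1{t_k}+N_k^2\Big),\qquad j=2,4.
\]
In $\D$ the map $F$ is a $K_0$-quasiconformal self-map fixing $0$, followed by a conformal map. The self-map is H\"older continuous with exponent $1/K_0$, so $\omega(F(0),E_j)\leq C_F|I_j|^{1/K_0}$. Thus \eqref{almost} becomes
\[
N_k^4\leq C_F\Big(N_k^2+\log\frac1{t_k}\Big).
\]
For large $k$ this contradicts \eqref{choice}, and the proof of Theorem \ref{main} is complete.

\end{document}
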